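\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\co}{\mathrm c_{\mathrm o}^*}
\newcommand{\cL}{\mathscr L}
\newcommand{\T}{\mathsf T}

\begin{document}

\title{Infinite convexity and interpolation between Schatten ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Majorization, operator ideals, Schatten classes, Calder\'on--Mityagin couples}
\subjclass[2020]{Primary: 46B70, 47L20; Secondary: 47B10, 46A16}

\begin{abstract}
For $1\le p<q\le\infty$, the interpolation spaces between the Schatten ideals $\cL_p$ and $\cL_q$ are described by majorization. We decide the remaining case of the Calder\'on--Mityagin problem for these couples: the description fails for every $p<1$ and every $q>p$, although for $q\ge1$ it holds for the corresponding sequence spaces. We also find what replaces it. An ideal interpolates between $\cL_p$ and $B(H)$ if and only if it is invariant under the splittings of sequences given by nonnegative matrices bounded from $\ell^1$ to $\ell^p$. This is a weak form of the infinite convexity studied by Kaftal and Weiss.
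\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

A basic problem of interpolation theory is to describe, for a given pair of spaces, all the spaces preserved by every linear map that is bounded on both. The model answer is due to Calder\'on \cite{Cal} and Mityagin \cite{Mit}: the interpolation spaces between $L^1$ and $L^\infty$ are those that are hereditary under majorization. A couple for which the analogous statement holds, with Peetre's $K$-functional in place of partial sums, is called a \emph{Calder\'on--Mityagin couple}. For $1\le p<q\le\infty$, the couples $(L^p,L^q)$ have this property (Lorentz and Shimogaki \cite{LS}, Sparr \cite{Sp}), and so do the couples $(\cL_p,\cL_q)$ of Schatten ideals (see Arazy \cite{Ar} and Dodds, Dodds and de Pagter \cite{DDP}).

The range $p<1$ was entered by Sparr \cite{Sp} and by Cwikel \cite{Cw}, who proved that $(\ell^p,\ell^\infty)$ is still a Calder\'on--Mityagin couple. Questions from noncommutative analysis led to its systematic study by Cadilhac \cite{Cad}, by Cadilhac, Sukochev and Zanin \cite{CSZ}, and by Astashkin, Cwikel and Nilsson \cite{ACN}. The commutative picture is now complete: $(\ell^p,\ell^q)$ is a Calder\'on--Mityagin couple precisely when $q\ge1$ \cite{ACN}. These results do not pass to operators. For $p\ge 1$ the passage is made by the conditional expectation onto the diagonal, which is unbounded on $\cL_p$ when $p<1$. To our knowledge the problem for $(\cL_p,\cL_q)$ has remained open for every $p<1$, even for $q=\infty$.

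Our results are related to work of Kaftal and Weiss \cite{KW}, which we use in Section \ref{S:5}. They reduce majorization to finite blocks and then test an ideal by its invariance under classes of matrices. Invariance under all substochastic matrices is the same as hereditariness under majorization. Invariance under block matrices with summable weights, or under infinite convex combinations of permutations, is strictly weaker. We show that for $p<1$ the linear maps bounded on $\cL_p$ and on $B(H)$ can only perform operations of this weaker kind. Hence these couples have more interpolation spaces than their commutative counterparts.

Section \ref{S:2} fixes the notation and introduces \emph{splittings} of a sequence (Definition \ref{D:split}).

In Section \ref{S:3} we decompose an arbitrary bounded linear map on $\cL_p$ (Theorem \ref{T:dec}). It is the sum of two series of elementary operators with weights in $\ell^{p/(1-p)}$, one of them composed with the transposition, and of a remainder which maps $\cL_\theta$ into $\cL_p$ for every $\theta<1$.

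In Section \ref{S:4} we determine all the orbits and all the interpolation ideals of $(\cL_p,B(H))$: the latter are the ideals invariant under splittings (Proposition \ref{P:orb}, Theorem \ref{T:main}). We also characterize the interpolation ideals of $(\cL_p,\cL_q)$ when $1/p+1/q<2$, where majorization at infinity enters, and when $q<1$ (Theorems \ref{T:q} and \ref{T:small}). For the other values of $q$ we obtain a sufficient condition but not a characterization.

In Section \ref{S:5} we show that infinite convexity implies interpolation (Theorem \ref{T:C}). In particular, $\{x\mid |x|^p\in J\}$ interpolates between $\cL_p$ and $B(H)$ for \emph{every} Banach ideal $J$. We then prove that $(\cL_p,\cL_q)$ is a Calder\'on--Mityagin couple if and only if $p\ge1$ (Corollary \ref{C:CM}). The failure persists among soft ideals (Corollary \ref{C:soft}).

\section{Background and Notations}\label{S:2}

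Throughout, $H=\ell^2$ over $\mathbb C$ and, unless stated otherwise,
\[
0<p<1,\qquad p<q\le\infty,\qquad r:=\frac p{1-p}.
\]
Vectors are columns and $x^\T$ is the transpose of $x$, so the rank one operators have the form $uv^\T$. We write $s(x)$ for the sequence of singular numbers of $x$, $\|x\|_\theta$ for its $\ell^\theta$ quasi-norm, and $\cL_\infty:=B(H)$. The letter $C$ denotes constants that may change from line to line.

For $\theta\le1$ the functional $\|\cdot\|_\theta^\theta$ is subadditive \cite{McC}. By the Schmidt expansion, the norm of a linear map on $\cL_\theta$ is therefore computed on rank one operators. For compact $x$ and $\tau>0$ put
\[
\nu(x;\tau):=\#\{k\mid s_k(x)>\tau\},\qquad
\Lambda(x;\tau):=\sum_k\min\{1,s_k(x)/\tau\}.
\]
Then $\nu(x+y;\tau+\tau')\le\nu(x;\tau)+\nu(y;\tau')$ and $\nu\le\Lambda$. For $x\in\cL_1$ we have $\Lambda(x;\tau)=\min_y\{\rank y+\|x-y\|_1/\tau\}$. Thus $\Lambda(\cdot\,;\tau)$ is subadditive, also over series converging in $\cL_1$.

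As in \cite{KW}, $\co$ is the cone of sequences decreasing to $0$, the symbol ${}^*$ denotes nonincreasing rearrangement, and the ampliation $D_m$ repeats each entry $m$ times. Ideals are two-sided, nonzero and proper. An ideal $I$ is determined by its characteristic set $\Sigma(I):=\{s(x)\mid x\in I\}$, a hereditary subcone of $\co$ invariant under ampliations. The ideal $I^\theta$ has characteristic set $\{\eta^\theta\mid\eta\in\Sigma(I)\}$.

We write $\xi\prec\eta$ if $\sum_{j\le n}\xi_j\le\sum_{j\le n}\eta_j$ for all $n$. For summable sequences, $\xi\prec_\infty\eta$ means that $\sum_{j\ge n}\xi_j\le\sum_{j\ge n}\eta_j$ for all $n$. An ideal is \emph{am-closed} if its characteristic set is hereditary under $\prec$. An ideal contained in $\cL_1$ is \emph{am-$\infty$ closed} if the same holds for $\prec_\infty$ (see \cite[Propositions 4.1, 4.3]{KW}). An ideal $I$ is \emph{soft-edged} if $I=IK(H)$.

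Let $\mathscr C$ be the class of infinite convex combinations of permutation matrices. The ideal $I$ is \emph{invariant under} $\mathscr C$ if $(P\eta)^*\in\Sigma(I)$ for all $P\in\mathscr C$ and $\eta\in\Sigma(I)$.

\begin{theorem}\label{T:KW}\cite[Theorem 4.9 and the discussion preceding Proposition 4.8]{KW}.
\begin{enumerate}
\item[(i)] Every Banach ideal is invariant under $\mathscr C$, but some Banach ideals, such as those of Varga \cite{Va}, are not am-closed.
\item[(ii)] A soft-edged ideal that is invariant under $\mathscr C$ is am-closed.
\end{enumerate}
\end{theorem}

\begin{definition}
A bounded linear map $T$ on $\cL_q$ is \emph{admissible} for $(\cL_p,\cL_q)$ if it restricts to a bounded map on $\cL_p$. An \emph{interpolation ideal} is an ideal $I\subset\cL_q$ such that $T(I)\subset I$ for all admissible $T$. The \emph{orbit} of $a\in\cL_q$ is $\{Ta\mid T\text{ admissible}\}$.
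\end{definition}

The maps $x\mapsto yxy'$ are admissible, so every interpolation space other than $B(H)$ is an interpolation ideal. The orbit of a nonzero compact operator is an interpolation ideal, and it is a quasi-Banach space for the quotient quasi-norm.

Let $K(t,a):=\inf\{\|x\|_p+t\|y\|_q\mid a=x+y\}$. The couple is a \emph{Calder\'on--Mityagin couple} if $K(\cdot,b)\le K(\cdot,a)$ implies that $b$ is in the orbit of $a$. An ideal $I$ is \emph{$K$-monotone} if this inequality and $a\in I$ imply $b\in I$. We use two standard facts about the case $q=\infty$ \cite{PS}. First, $K(t,a)^p\asymp\sum_{j\le t^p}s_j(a)^p$ for $t\ge1$, so $I$ is $K$-monotone if and only if $I^p$ is am-closed. Second, a map admissible for $(\cL_p,B(H))$ is bounded on each $\cL_q$ with $q>p$.

\begin{definition}\label{D:split}
A \emph{splitting matrix} is a nonnegative matrix $V=(V_{ji})$ with
\[
\|V\|:=\sup\{\|V\alpha\|_p\mid \alpha\ge0,\ \|\alpha\|_1\le1\}<\infty .
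\]
For $\eta\in\co$, the rearranged array $V\odot\eta:=\langle V_{ji}\eta_i\rangle_{i,j}^{\,*}\in\co$ is called a \emph{splitting} of $\eta$. An ideal $I$ is \emph{invariant under splittings} if $\Sigma(I)$ contains every splitting of each of its elements.
\end{definition}

Thus the entry $\eta_i$ is broken into pieces according to the $i$-th column of $V$. The requirement is that the \emph{convex hull} of the columns be bounded in $\ell^p$. Since $p<1$, this is stronger than boundedness of the columns.

\begin{lemma}\label{L:split}
Let $V$ be a splitting matrix and let $\eta\in\co$.
\begin{enumerate}
\item[(i)] There is a map $\Phi_V$, admissible for every $q$, with $s(\Phi_V(\diag\eta))=V\odot\eta$.
\item[(ii)] The sequence $\eta$ is a splitting of itself. Any finite sum of ampliations of splittings of $\eta$ is dominated by a splitting of $\eta$.
\item[(iii)] $\sup\{\sum_{j>n}(V\alpha)_j^p\mid\alpha\ge0,\ \|\alpha\|_1\le1\}\to0$ as $n\to\infty$.
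\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V_j:=\diag\langle V_{ji}\rangle_i$ and $\Phi_V(x):=\bigoplus_jV_j^{1/2}xV_j^{1/2}$, identifying $\bigoplus_jH$ with $H$. This map has norm at most $\|V\|$ on $B(H)$. For unit vectors $u,v$, the Cauchy--Schwarz inequality gives
\[
\|\Phi_V(uv^\T)\|_p^p=\sum_j(V|u|^2)_j^{p/2}(V|v|^2)_j^{p/2}\le\|V\|^p .
\]

(ii) For the first assertion use a single row of ones. Listing together the rows of finitely many splitting matrices gives a splitting matrix. Its splitting dominates each of the given ones, and $m$ copies of $V$ produce $D_m(V\odot\eta)$.

(iii) Otherwise there are $\delta>0$, vectors $\alpha^{(k)}\ge0$ in the unit ball of $\ell^1$, and disjoint finite sets $R_k$ with $\sum_{j\in R_k}(V\alpha^{(k)})_j^p\ge\delta$. Applying $V$ to the average of $n$ of these vectors gives $\|V\|^p\ge n^{1-p}\delta$ for all $n$, which is impossible.
\end{proof}

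\section{Bounded linear maps on $\cL_p$}\label{S:3}

\begin{definition}
An \emph{$r$-elementary map} with weight $c\in\co\cap\ell^r$ is a map
\[
x\mapsto\sum_jc_jA_jxB_j,\qquad\text{where}\quad\sum_jA_j^*A_j\le1,\quad\sum_jB_jB_j^*\le1 .
\]
\end{definition}

If $x$ has rank one and norm one, then $\sum_j\|A_jxB_j\|_1\le1$. By H\"older's inequality, an $r$-elementary map has norm at most $\|c\|_r$ on $\cL_p$, and hence on $\cL_\theta$ for $p\le\theta\le1$. The exponent $r$ is familiar from the work of Aleksandrov and Peller on Schur multipliers \cite{AP}.

We shall show that these maps, together with the transposition, account for all the bounded maps on $\cL_p$ up to a harmless remainder. The method is to perturb analytically a rank one operator at which the norm is attained. The first order information, inequality \eqref{e:levi} below, is a form of the Maurey factorization of Pisier and Ricard \cite{PR} and reflects the complex convexity of $\cL_p$ \cite{Xu}. We also need the second order information. The shape of the result has an algebraic precedent in the decomposition of polynomial matrices of bounded rank in \cite{EGOW}.

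Let $m$ denote normalized Lebesgue measure on the unit circle.

\begin{lemma}\label{L:an}
Let $A\ge0$, $F$, $G$ be $N\times N$ matrices, let $t>0$, and let $A(z):=A+zF+z^2G$. Put
\begin{gather*}
J:=(t^2+A^2)^{-1/2},\quad M:=AJ^2,\quad S_1:=tJFJ,\quad S_2:=tJ(G-FMF)J,\\
\Delta:=\int\log\det\big(t^2+A(z)^*A(z)\big)\,dm(z)-\log\det(t^2+A^2).
\end{gather*}
Then $\Delta\ge0$, \ $\|S_1\|_2^2\le\Delta e^\Delta$, and $\nu(S_2;1)\le10\Delta+8\|S_1\|_2^2$.
\end{lemma}

\begin{proof}
By the matrix Fej\'er--Riesz theorem \cite{Ro}, there is a matrix polynomial $O$, invertible on the closed unit disc, with $O(z)^*O(z)=t^2+A(z)^*A(z)$ for $|z|=1$. Let $B(z):=zF+z^2G$ and
\[
\Phi:=J^{-1}(1+MB)O^{-1}=\sum_{k\ge0}z^k\Phi_k,\qquad\Psi:=tJBO^{-1}=\sum_{k\ge1}z^k\Psi_k .
\]
On the circle,
\[
(J^{-1}+AJB)^*(J^{-1}+AJB)+t^2B^*J^2B=t^2+(A+B)^*(A+B),
\]
so $\Phi^*\Phi+\Psi^*\Psi=1$. In particular each $\Phi_k$ is a contraction. Since $\log|\det O|$ is harmonic, $|\det\Phi_0|^2=e^{-\Delta}$. Hence $\Delta\ge0$ and $\|\Phi_0^{-1}\|\le e^{\Delta/2}$. By Parseval's identity,
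\begin{equation}\label{e:pars}
\|\Psi_1\|_2^2+\|\Psi_2\|_2^2\le\tr(1-\Phi_0^*\Phi_0)\le-\log\det\Phi_0^*\Phi_0=\Delta .
\end{equation}
Near $z=0$ we have $\Psi=S\Phi$, where $S=tJB(1+MB)^{-1}J=zS_1+z^2S_2+\cdots$. Comparing coefficients,
\[
S_1\Phi_0=\Psi_1,\qquad S_2\Phi_0=\Psi_2-S_1\Phi_1 .
\]
The first identity gives $\|S_1\|_2^2\le\Delta e^\Delta$, and the second gives $\|S_2\Phi_0\|_2\le\sqrt\Delta+\|S_1\|_2$. Let $e$ be the spectral projection of $\Phi_0\Phi_0^*$ for $[\frac14,1]$. Then $e\le4\Phi_0\Phi_0^*$, and $\rank(1-e)\le\frac43\Delta$ by \eqref{e:pars}. Therefore
\[
\nu(S_2;1)\le\rank(1-e)+\|S_2e\|_2^2\le\tfrac43\Delta+4(\sqrt\Delta+\|S_1\|_2)^2\le10\Delta+8\|S_1\|_2^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:fin}
Let $T$ be a linear map on the $N\times N$ matrices, of norm one for $\|\cdot\|_p$. Then
\begin{equation}\label{e:dec}
T(x)=T_1(x)+T_2(x^\T)+T_0(x),
\end{equation}
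where $T_1,T_2$ are $r$-elementary with a common weight $c$, $\|c\|_r\le C$, and $\|T_0x\|_p\le C_\theta\|x\|_\theta$ for all $p<\theta<1$. The constants do not depend on $N$ or $T$.
\end{proposition}

\begin{proof}
Choose unit vectors $u_0,v_0$ such that $A:=T(u_0v_0^\T)$ has $\|A\|_p=1$. After multiplying $T$ on both sides by unitaries, we may assume that $A=\diag\langle s_1,\dots,s_N\rangle$ with $s_1\ge\dots\ge s_N\ge0$. For $u,v$ in the unit ball let
\[
F_1:=T(uv_0^\T),\qquad F_2:=T(u_0v^\T),\qquad F:=F_1+F_2,\qquad G:=T(uv^\T).
\]
Let $J_t$, $M_t$, $S_1^t(u,v)$, $S_2^t(u,v)$ be the corresponding matrices of Lemma \ref{L:an}.

\emph{Step 1: consequences of maximality.}
For $0<\delta\le1$ we have
\[
A+z\delta F+z^2\delta^2G=T\big((u_0+\delta zu)(v_0+\delta zv)^\T\big).
\]
By the Cauchy--Schwarz and Jensen inequalities,
\[
\int\|A+z\delta F+z^2\delta^2G\|_p^p\,dm\le\int\|u_0+\delta zu\|^p\|v_0+\delta zv\|^p\,dm\le(1+\delta^2)^p\le1+\delta^2 .
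\]
Let $\Delta_t(\delta)$ be the number $\Delta$ of Lemma \ref{L:an} for this polynomial. There is a $\kappa\in(0,\infty)$ with $\int_0^\infty t^{p-1}\log(1+s^2/t^2)\,dt=\kappa s^p$ for all $s\ge0$. Hence
\[
\int_0^\infty t^{p-1}\Delta_t(\delta)\,dt\le\kappa\delta^2 .
\]
The matrices that the lemma attaches to this polynomial are $\delta S_1^t$ and $\delta^2S_2^t$. Since $\Delta_t(\delta)\to0$ as $\delta\to0$, we get $\|S_1^t\|_2^2\le\varliminf_{\delta\to0}\delta^{-2}\Delta_t(\delta)$. Fatou's lemma now gives the first of the following inequalities. The second follows from it and from the last assertion of the lemma with $\delta^2=1/\lambda$:
\begin{equation}\label{e:two}
\int_0^\infty t^{p-1}\|S_1^t\|_2^2\,dt\le\kappa,\qquad
\int_0^\infty t^{p-1}\nu(S_2^t;\lambda)\,dt\le\frac{18\kappa}\lambda\quad(\lambda\ge1).
\end{equation}
If $t\ge s:=\max\{s_a,s_b\}>0$, then $|(S_1^t)_{ab}|\ge|F_{ab}|/(2t)$. Integrating over $[s,2s]$, and taking $v=0$ or $u=0$, we obtain
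\begin{equation}\label{e:levi}
\sum_{\max\{s_a,s_b\}>0}|(F_i)_{ab}|^2\max\{s_a,s_b\}^{p-2}\le C\qquad(i=1,2).
\end{equation}

\emph{Step 2: a weak type estimate.}
Let $d$ run over the numbers $2^k$, $k\in\mathbb Z$. Let $E_d$ be the spectral projection of $A$ for $[0,d]$, and put $Q_d:=E_d-E_{d/2}$ and $M_d^\sharp:=A^{-1}(1-E_d)$. The expression
\[
Z_d(uv^\T):=E_d\big(G-F_1M_d^\sharp F_2-F_2M_d^\sharp F_1\big)E_d
\]
is bilinear in $(u,v)$, so it defines a linear map $Z_d$ on matrices.

For $d\le t\le2d$ write $M_t-M_d^\sharp=tJ_tWJ_t$. The matrix $W$ is diagonal, with entries $s_a/t$ if $s_a\le d$ and $-t/s_a$ if $s_a>d$. So $\|W\|\le2$, and
\begin{multline*}
tJ_t\big(G-F_1M_d^\sharp F_2-F_2M_d^\sharp F_1\big)J_t=S_2^t(u,v)-S_2^t(u,0)-S_2^t(0,v)\\
+\big[S_1^t(u,0)WS_1^t(0,v)+S_1^t(0,v)WS_1^t(u,0)\big].
\end{multline*}
The bracket has trace norm at most $2\|S_1^t(u,0)\|_2^2+2\|S_1^t(0,v)\|_2^2$. Also $t^{-1}\|E_dJ_t^{-1}\|^2\le4d$. Consequently $\nu(Z_d(uv^\T);16\lambda d)$ is at most
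\[
\nu(S_2^t(u,v);\lambda)+\nu(S_2^t(u,0);\lambda)+\nu(S_2^t(0,v);\lambda)+\tfrac2\lambda\big(\|S_1^t(u,0)\|_2^2+\|S_1^t(0,v)\|_2^2\big).
\]
Multiply by $t^{p-1}$, integrate over $[d,2d]$, sum over $d$, and use \eqref{e:two}:
\begin{equation}\label{e:weak}
\sum_dd^{\,p}\,\nu\big(Z_d(uv^\T);\lambda d\big)\le\frac C\lambda\qquad(\lambda\ge16).
\end{equation}
For all small $d$, the map $Z_d$ equals a fixed map $Z_0$. If $Z_0(uv^\T)\ne0$, the left side of \eqref{e:weak} is at least a positive multiple of $\lambda^{-p}$ for large $\lambda$. Since $p<1$, we conclude that $Z_0=0$.

\emph{Step 3: the elementary part.}
Define the level of an index $a$ by $l(a):=d$ if $d/2<s_a\le d$, and $l(a):=0$ if $s_a=0$. For $i=1,2$ let
\[
(X_i)_{ab}:=(F_i)_{ab}\,s_b^{p/2-1},\qquad(Y_i)_{ba}:=s_b^{p/2-1}(F_i)_{ba}\qquad\text{if }l(b)>l(a),
\]
and let all the other entries be $0$. The matrices $X_1,Y_1$ are linear in $u$, the matrices $X_2,Y_2$ are linear in $v$, and by \eqref{e:levi} all four have Hilbert--Schmidt norm at most $C$. Put
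\[
T_1(uv^\T):=X_1A^{1-p}Y_2,\qquad T_2(vu^\T):=X_2A^{1-p}Y_1 .
\]
Define $A_b,B_b$ by $A_bu=X_1e_b$ and $v^\T B_b=e_b^\T Y_2$, where $e_b$ is the $b$-th basis vector. Then $T_1(x)=\sum_bs_b^{1-p}A_bxB_b$, with $\sum A_b^*A_b\le C^2$, $\sum B_bB_b^*\le C^2$ and $\sum(s_b^{1-p})^r=1$. So $T_1$ is $r$-elementary with weight $\langle C^2s_b^{1-p}\rangle$, and likewise $T_2$.

\emph{Step 4: the remainder.}
Define $T_0$ by \eqref{e:dec}. By construction, the $(a,a')$ entry of $T_0(uv^\T)$ equals that of $Z_d(uv^\T)$ for $d=\max\{l(a),l(a')\}$. This includes the case $d=0$. Since $Z_0=0$,
\[
T_0(x)=\sum_d\big(Q_dZ_d(x)+E_{d/2}Z_d(x)Q_d\big).
\]
Let $R_d(x)$ denote either of the two families of summands, and let $m_d:=\rank Q_d$. Then $\rank R_d(x)\le m_d$ and $\sum_dm_dd^{\,p}\le2$. For $u,v$ in the unit ball,
\[
d^{-\theta}\|R_d(uv^\T)\|_\theta^\theta\le16^\theta m_d+\int_{16}^\infty\theta\lambda^{\theta-1}\nu\big(Z_d(uv^\T);\lambda d\big)\,d\lambda .
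\]
Since $\theta<1$, \eqref{e:weak} gives $\sum_dd^{\,p-\theta}\|R_d(uv^\T)\|_\theta^\theta\le C_\theta$. By the Schmidt expansion, $\sum_dd^{\,p-\theta}\|R_d(x)\|_\theta^\theta\le C_\theta\|x\|_\theta^\theta$ for all $x$. Two applications of H\"older's inequality yield
\[
\sum_d\|R_d(x)\|_p^p\le\sum_d(m_dd^{\,p})^{1-p/\theta}\big(d^{\,p-\theta}\|R_d(x)\|_\theta^\theta\big)^{p/\theta}\le C_\theta\|x\|_\theta^p ,
\]
and the estimate for $T_0$ follows.
\end{proof}

\begin{theorem}\label{T:dec}
A linear map $T$ on $\cL_p$ is bounded if and only if it has the form \eqref{e:dec}, where $T_1,T_2$ are $r$-elementary with a common weight and $T_0$ extends to a bounded map from $\cL_\theta$ to $\cL_p$ for every $p<\theta<1$.
\end{theorem}

\begin{proof}
Sufficiency is clear. For necessity, let $P_N$ be the projection onto the first $N$ coordinates. Apply Proposition \ref{P:fin}, after scaling, to $x\mapsto P_NT(x)P_N$ on the $N\times N$ matrices. Pass to a subsequence along which the weights converge pointwise and, for each $j$, the coefficients $A_j,B_j$ of both elementary maps converge in the weak operator topology. By lower semicontinuity, the limits define $r$-elementary maps $T_1,T_2$.

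A matrix entry of $A_juv^\T B_j$ is the product of a matrix coefficient of $A_j$ and one of $B_j$, so it converges. The terms with $j>n$ contribute at most $Cn^{-1/r}\|u\|\|v\|$ in trace norm, uniformly in $N$. Hence, for each finitely supported matrix $x$, the remainders converge entrywise to $T_0(x):=T(x)-T_1(x)-T_2(x^\T)$. By lower semicontinuity again, $\|T_0x\|_p\le C_\theta\|T\|\|x\|_\theta$. Such $x$ are dense in $\cL_p$ and in $\cL_\theta$, which completes the proof.
\end{proof}

We record the form in which the elementary part will be used. If $w_1,w_2,\dots$ have rank one and norm one, then
\begin{equation}\label{e:r1}
(T-T_0)w_i=\sum_jw_{ji},\qquad\rank w_{ji}\le2,\qquad\|w_{ji}\|_1\le c_jP_{ji},\qquad\sum_jP_{ji}\le2 .
\end{equation}

\section{Characterization of interpolation ideals}\label{S:4}

The following lemma translates Theorem \ref{T:dec} into an estimate for singular numbers. It uses only the boundedness on $\cL_p$.

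\begin{lemma}\label{L:head}
Let $T$ be bounded on $\cL_p$, and let $a=\sum_i\eta_iw_i$ be the Schmidt expansion of a compact operator, so that $\eta=s(a)$. There is a splitting $\zeta$ of $\eta$ with the following property. For each $n\ge0$ there is an $n'\ge n$ such that $a':=\sum_{i\le n'}\eta_iw_i$ satisfies
\[
s_{18(k-1)+1}(Ta')\le\zeta_k\qquad\text{for all }k>n .
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(p,1)$, and let $T_0$, $c$, $P$ be as in Theorem \ref{T:dec} and \eqref{e:r1}. For $l\ge0$ let $a_l:=\sum_{2^l\le i<2^{l+1}}\eta_iw_i$. Then
\[
\sum_{j\ge1}s_{j2^l+1}(T_0a_l)^p\le2^{-l}\|T_0a_l\|_p^p\le C\,2^{-l(1-p/\theta)}\eta_{2^l}^p .
\]
Let $g_j:=\sup_ls_{j2^l+1}(T_0a_l)/\eta_{2^l}$, omitting the $l$ with $\eta_{2^l}=0$. Summing the last estimate over $l$ shows that $g\in\co\cap\ell^p$. Put
\[
v_{ji}:=c_jP_{ji}+g_j,\qquad V_{ji}:=\frac1j\sum_{k\ge j}v_{ki}.
\]

We check that $V$ is a splitting matrix. Let $\alpha\ge0$ with $\|\alpha\|_1\le1$. Let $h_m$ and $\pi_m$ be the sums of $(v\alpha)_k$ and of $(P\alpha)_k$ over $2^m\le k<2^{m+1}$. Then $h_m\le c_{2^m}\pi_m+2^mg_{2^m}$ and $\sum\pi_m\le2$. Therefore
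\begin{align*}
\|V\alpha\|_p^p&\le\sum_m2^{m(1-p)}\sum_{m'\ge m}h_{m'}^p\le C\sum_m2^{m(1-p)}h_m^p\\
&\le C\Big(\sum_m2^mc_{2^m}^r\Big)^{1-p}+C\sum_m2^mg_{2^m}^p ,
\end{align*}
which is finite and independent of $\alpha$. Let $\zeta:=V\odot\eta$.

Given $n$, choose $n'=2^L-1$ with $n\le n'\le2n$, so that $a'=\sum_{l<L}a_l$. For $\tau>0$ let $f_i:=\sum_j\min\{1,\eta_iv_{ji}/\tau\}$. By \eqref{e:r1}, $\Lambda((T-T_0)a';\tau)\le2\sum_{i\le n'}f_i$. Moreover,
\[
\Lambda(T_0a_l;\tau)\le2^l+2^l\sum_j\min\{1,\eta_{2^l}g_j/\tau\}\le2^l+2\sum_{2^{l-1}<i\le2^l}f_i .
\]
Hence $\nu(Ta';\tau)\le n'+4\sum_{i\le n'}f_i$.

Let $m_i$ be the number of $j$ with $\eta_iV_{ji}>\tau$. The columns of $V$ are nonincreasing, so $\eta_i\sum_{j>m_i}v_{ji}\le(m_i+1)\tau$. Thus $f_i\le2m_i+1$. If $k>n$ and $\tau>\zeta_k$, then $\sum_im_i\le k-1$, and so
\[
\nu(Ta';\tau)\le5n'+8(k-1)\le18(k-1).\qedhere
\]
\end{proof}

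If $T$ is admissible, the lemma and the inequality $s_{i+j+1}(x+y)\le s_{i+1}(x)+s_{j+1}(y)$ give
\begin{equation}\label{e:main}
\xi_k:=s_{19(k-1)+1}(Ta)\le\zeta_k+s_k\big(T(a-a')\big)\qquad(k>n).
\end{equation}
Note that $s(Ta)\le D_{19}\xi$.

\begin{proposition}\label{P:orb}
For compact operators $a$ and $b$ the following are equivalent.
\begin{enumerate}
\item[(i)] $b=Ta$ for some $T$ admissible for $(\cL_p,B(H))$.
\item[(ii)] $s(b)$ is dominated by a splitting of $s(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii) Let $\eta=s(a)$ and take $n=k-1$ in \eqref{e:main}. Since $\|a-a'\|\le\eta_k$, we get $s(b)\le D_{19}(\zeta+C\eta)$. Now apply Lemma \ref{L:split}(ii).

(ii) $\Rightarrow$ (i) If $x,x'$ are compact and $s(x')\le s(x)$, then $x'=yxy'$ for some contractions $y,y'$. So we can pass from $a$ to $\diag s(a)$, then apply $\Phi_V$, and then pass to $b$, each time by an admissible map.
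\end{proof}

Admissible maps preserve compactness, since they are norm continuous and send finite rank operators into $\cL_p$. So we have proved the main result of this section.

\begin{theorem}\label{T:main}
Let $0<p<1$. An ideal is an interpolation ideal for $(\cL_p,B(H))$ if and only if it is invariant under splittings.
\end{theorem}

For finite $q$, admissible maps can also merge many small singular numbers into a few large ones. This is measured by majorization at infinity.

\begin{theorem}\label{T:q}
Let $q<\infty$ and let $I\subset\cL_q$ be an ideal. Consider the following conditions.
\begin{enumerate}
\item[(i)] $I$ is an interpolation ideal for $(\cL_p,\cL_q)$.
\item[(ii)] $I$ is invariant under splittings and $I^q$ is am-$\infty$ closed.
\end{enumerate}
Then {\rm(ii)} implies {\rm(i)}. If $1/p+1/q<2$, the two conditions are equivalent.
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i) Let $a\in I$ and let $T$ be admissible. We have $\|a-a'\|_q^q\le\sum_{k>n}\eta_k^q$, so \eqref{e:main} gives
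\[
\sum_{k>n}\xi_k^q\le C\sum_{k>n}(\zeta_k^q+\eta_k^q)\qquad\text{for all }n\ge0 .
\]
Since $\zeta,\eta\in\Sigma(I)$, it follows that $\xi\in\Sigma(I)$, and hence $Ta\in I$.

(i) $\Rightarrow$ (ii) Assume $1/p+1/q<2$, so that $q>1$. Invariance under splittings follows from Lemma \ref{L:split}(i). Let $\eta\in\Sigma(I)$ and $\xi\in\co$ with $\xi^q\prec_\infty\eta^q$. For $l\ge0$ let $R_l$ be the projection onto the coordinates $2^l\le i<2^{l+1}$, and put
\[
\beta_l:=\eta_{2^l},\qquad\mu_l:=2^l\beta_l^q,\qquad\mu'_l:=\sum_{2^l\le i<2^{l+1}}\xi_i^q,\qquad\beta'_l:=(2^{-l}\mu_l')^{1/q}.
\]
Let $b:=\sum\beta_lR_l$ and $b':=\sum\beta'_lR_l$. Then $s(b)\le D_2\eta$ and $\xi_{2i}\le s_i(b')$. So it suffices to find an admissible $T$ with $Tb=b'$.

Let $\pi_{ml}$ be the length of the intersection of the intervals
\[
\Big(\sum_{k>m}\mu'_k,\sum_{k\ge m}\mu'_k\Big]\qquad\text{and}\qquad\Big(\sum_{k>l}\mu_k,\sum_{k\ge l}\mu_k\Big].
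\]
The tails of $\mu'$ are dominated by those of $\mu$. Hence $\pi_{ml}=0$ for $l<m$, $\sum_l\pi_{ml}=\mu'_m$, and $\sum_m\pi_{ml}\le\mu_l$. Put $\omega_{ml}:=\pi_{ml}\beta'_m/(\mu'_m\beta_l)$, with $\omega_{ml}:=0$ if $\pi_{ml}=0$. From $\pi_{ml}\le(\mu_m')^{1-1/q}\mu_l^{1/q}$ we get $\omega_{ml}\le2^{(l-m)/q}$.

Choose partial isometries $W_{mkj}$, $1\le j\le2^k$, each with final projection $R_m$, whose initial projections add up to $R_{m+k}$. On finitely supported matrices define
\[
A_{kj}:=\sum_m(2^{-k}\omega_{m,m+k})^{1/2}W_{mkj},\qquad T^{(k)}(x):=\sum_{j=1}^{2^k}A_{kj}xA_{kj}^*,\qquad T:=\sum_{k\ge0}T^{(k)} .
\]
We have $\sum_jA_{kj}^*A_{kj}\le2^{k(1/q-1)}$. So $T^{(k)}$ sends a rank one contraction to an operator of rank at most $2^k$ and of trace norm at most $2^{k(1/q-1)}$. Its norm on $\cL_p$ is therefore at most $2^{k(1/p+1/q-2)}$, and $T$ is bounded on $\cL_p$.

Next, $T(R_l)=\sum_m\omega_{ml}R_m$, and the adjoint for the trace satisfies $T^*(R_m)=\sum_l2^{m-l}\omega_{ml}R_l$. Entrywise, this gives
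\[
Tb=b',\qquad T^*(b'^{\,q-1})\le b^{\,q-1}.
\]
On matrices supported in finitely many blocks, consider the analytic family
\[
x\mapsto b'^{\,(qz-1)/2}\,T\big(b^{(1-qz)/2}\,x\,b^{(1-qz)/2}\big)\,b'^{\,(qz-1)/2},
\]
with powers taken on the supports. For $\operatorname{Re}z=0$ it is, up to multiplications by partial isometries, completely positive and subunital. For $\operatorname{Re}z=1$ it is, in the same sense, completely positive and trace nonincreasing. So it is contractive on $B(H)$ and on $\cL_1$, respectively. By Stein's interpolation theorem at $z=1/q$, the map $T$ is contractive on $\cL_q$. Its continuous extension is admissible and sends $b$ to $b'$.
\end{proof}

\begin{theorem}\label{T:small}
Let $p<q<1$. An ideal $I\subset\cL_q$ is an interpolation ideal for $(\cL_p,\cL_q)$ if and only if it is invariant under all $r$-elementary maps.
\end{theorem}

\begin{proof}
These maps are admissible, which gives necessity. Conversely, an invariant ideal contains $\cL_p$. Indeed, for $\eta\in\co\cap\ell^p$ take $c_j=\eta_j^{1-p}$, $A_j=\eta_j^{p/2}e_je_1^\T$ and $B_j=A_j^*$; up to normalization, this map sends $e_1e_1^\T$ to $\diag\eta$. If $T$ is admissible and $x\in I$, then \eqref{e:dec} holds for $x$ by continuity, with $T_0x\in\cL_p$ (take $\theta=q$). Since $x^\T\in I$, all three summands belong to $I$.
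\end{proof}

\section{Infinite convexity and the Calder\'on--Mityagin property}\label{S:5}

We now compare splittings with the class $\mathscr C$. The proof groups the rows of a splitting matrix into finite blocks with summable weights, as in \cite[Proposition 4.8]{KW}. For a detailed study of finite convex combinations of rearrangements, see Kalton and Sukochev \cite{KS}.

\begin{theorem}\label{T:C}
If $I^p$ is invariant under $\mathscr C$, then $I$ is an interpolation ideal for $(\cL_p,B(H))$. In particular, this holds whenever $I^p$ is a Banach ideal.
\end{theorem}

\begin{proof}
Let $\eta\in\Sigma(I)$ and let $V$ be a splitting matrix with $\|V\|\le1$. By Lemma \ref{L:split}(iii) there are integers $0=n_0<n_1<\cdots$ with $\sum_{j>n_k}V_{ji}^p\le2^{-k}$ for all $i$ and $k$. Let $N_k:=n_{k+1}-n_k$. For $n_k<j\le n_{k+1}$ put $m_{ji}:=\lceil2^kN_kV_{ji}^p\rceil$. The sum of these integers over the $k$-th block of rows is at most $2N_k$. So there are maps
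\[
\varphi_{kh}:\mathbb N\to(n_k,n_{k+1}]\cap\mathbb N,\qquad1\le h\le2N_k,
\]
such that $\varphi_{kh}(i)=j$ for at least $m_{ji}$ values of $h$.

Let $\rho^{kh}$ be the array with $\eta_i^p$ at the position $(\varphi_{kh}(i),i)$ for each $i$, and with a second copy of $\eta^p$ listed on the remaining positions. After identifying $\mathbb N^2$ with $\mathbb N$, each $\rho^{kh}$ is a permutation of $D_2\eta^p$, and
\[
\langle V_{ji}^p\eta_i^p\rangle_{i,j}\le\sum_{k\ge0}\sum_{h=1}^{2N_k}\frac{2^{-k}}{N_k}\,\rho^{kh}.
\]
The coefficients add up to $4$. Thus $(V\odot\eta)^p\le4(PD_2\eta^p)^*$ for some $P\in\mathscr C$, and so $V\odot\eta\in\Sigma(I)$. Apply Theorem \ref{T:main} and, for the last assertion, Theorem \ref{T:KW}(i).
\end{proof}

\begin{remark}
If $I^p$ is one of Varga's ideals, then $I$ is an interpolation ideal for $(\cL_p,B(H))$ that is not $K$-monotone. By Cwikel's theorem \cite{Cw}, its diagonal is not an interpolation space for $(\ell^p,\ell^\infty)$. So the correspondence between ideals and sequence spaces does not preserve interpolation.
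\end{remark}

To treat all values of $q$ at once we use an explicit example. For $l\ge1$ let $d_l:=2^{4^l}$ and $\beta_l:=(2^l/d_l)^{1/p}$, and write $1_n$ for the $n\times n$ identity matrix. For a sequence $\lambda$ with values in $[0,1]$ define
\[
a_\lambda:=\bigoplus_l\lambda_l\beta_l1_{d_l},\qquad b_\lambda:=\bigoplus_l\lambda_l\beta_ld_l^{-1/p}1_{d_l^2}.
\]
Write $a$ and $b$ for these operators when $\lambda\equiv1$. They all belong to $\cL_\theta$ for every $\theta>p$.

\begin{proposition}\label{P:ex}
For the couple $(\cL_p,\cL_q)$ the following hold.
\begin{enumerate}
\item[(i)] $K(\cdot,b_\lambda)\le2^{1/p}K(\cdot,a_\lambda)$ for every $\lambda$.
\item[(ii)] $b_\lambda$ belongs to the orbit of $a$ if and only if $\lambda\in\ell^r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $S$ be the map on sequences that replaces each entry $\alpha_i$ of the $l$-th block by $d_l$ entries equal to $d_l^{-1/p}\alpha_i$. It is a contraction on $\ell^p$ and on $\ell^q$, and it sends the diagonal of $a_\lambda$ to that of $b_\lambda$. If $a_\lambda=x+y$, then $s(a_\lambda)\le D_2s(x)+D_2s(y)$. So the diagonal of $a_\lambda$ is a sum $\alpha'+\alpha''$ with $\|\alpha'\|_p\le2^{1/p}\|x\|_p$ and $\|\alpha''\|_q\le2^{1/p}\|y\|_q$. Apply $S$ to this decomposition.

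(ii) Let $\lambda\in\ell^r$, and choose disjoint sets $\Omega_l\subset\mathbb N$ of cardinality $d_l$. Put $V_{ji}:=\lambda_ld_l^{-1/p}$ if $j\in \Omega_l$ and $i$ is in the $l$-th block of $a$, and $V_{ji}:=0$ otherwise. By H\"older's inequality $\|V\|\le\|\lambda\|_r$, and $V\odot s(a)=s(b_\lambda)$. By Lemma \ref{L:split}(i), $b_\lambda$ is in the orbit of $a$.

Conversely, let $b_\lambda=Ta$ with $T$ admissible. Since $a\in\cL_\theta$ for some $\theta<\min\{1,q\}$, the decomposition \eqref{e:dec} holds for $a$ by continuity, and $T_0a\in\cL_p$. Let $\sigma_n(x):=\sum_{k>n}s_k(x)$ be the distance in $\cL_1$ from $x$ to the operators of rank at most $n$. Fix $l$, and put
\[
\varepsilon_l:=d_l^{2-2/p},\qquad j_m:=\Big\lfloor\frac{2^{m-l}d_l^2}{16\,d_m}\Big\rfloor+1\quad(m\le l),\qquad\gamma(j):=jc_j^r .
\]
The $l$-th block of $b_\lambda$ and the fact that $T_0a\in\cL_p$ give, respectively,
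\[
\sigma_{d_l^2/2}(b_\lambda)\ge\tfrac12\lambda_l2^{l/p}\varepsilon_l,\qquad\sigma_{d_l^2/4}(T_0a)\le C\varepsilon_l .
\]
Expand $(T-T_0)a$ by \eqref{e:r1}. For each $m\le l$, discard the terms $w_{ji}$ with $i$ in the $m$-th block and $j<j_m$. Their total rank is at most $2\sum_{m\le l}(j_m-1)d_m\le d_l^2/4$. Hence
\[
\sigma_{d_l^2/4}\big((T-T_0)a\big)\le2\sum_{m\le l}c_{j_m}d_m\beta_m+2c_1\sum_{m>l}d_m\beta_m .
\]
Since $1/r=1/p-1$ and $d_{l+1}=d_l^4$,
\[
c_{j_m}d_m\beta_m\le C\gamma(j_m)^{1/r}\,2^{m-l}\,2^{l/p}\varepsilon_l,\qquad\sum_{m>l}d_m\beta_m\le C\,2^{l/p}\varepsilon_l^2 .
\]
Combining these estimates with $\sigma_{n+n'}(x+y)\le\sigma_n(x)+\sigma_{n'}(y)$, we find
\[
\lambda_l\le C\Big(\max_{m\le l}\gamma(j_m)^{1/r}+\varepsilon_l+2^{-l/p}\Big),
\]
with $C$ independent of $l$. The sequence $2^m/d_m$ decreases, so $d_l/16\le j_m\le d_l^2$. As $c$ is nonincreasing,
\[
\max_{m\le l}\gamma(j_m)\le2\sum_{d_l/32<j\le d_l^2}c_j^r .
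\]
These ranges of summation are disjoint for different $l$. Since $c\in\ell^r$, we conclude that $\lambda\in\ell^r$.
\end{proof}

\begin{corollary}\label{C:CM}
Let $0<p<q\le\infty$. Then $(\cL_p,\cL_q)$ is a Calder\'on--Mityagin couple if and only if $p\ge1$. For $p<1$ it has a quasi-Banach interpolation ideal that is not $K$-monotone.
\end{corollary}

\begin{proof}
The case $p\ge1$ is the known one \cite{Sp,Ar,DDP}. For $p<1$, apply Proposition \ref{P:ex} with $\lambda\equiv1$. The operator $2^{-1/p}b$ has a smaller $K$-functional than $a$, but it is not in the orbit of $a$.
\end{proof}

By Theorem \ref{T:KW}(ii), the ideals of Theorem \ref{T:C} are $K$-monotone as soon as they are soft-edged. This is not true of all interpolation ideals.

\begin{corollary}\label{C:soft}
There is a soft-edged interpolation ideal $I$ for $(\cL_p,B(H))$ that is not $K$-monotone. For this ideal, $I^p$ is not invariant under $\mathscr C$.
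\end{corollary}

\begin{proof}
Let $J$ be the orbit of $a$ and let $I:=JK(H)$, which is soft-edged. Each element of $\Sigma(I)$ is dominated by a product $\alpha\eta$ with $\alpha\in\co$ and $\eta\in\Sigma(J)$. Let $V$ be a splitting matrix. By Lemma \ref{L:split}(iii), there is a strictly positive $\delta\in\co$, decreasing slowly enough, such that $V'_{ji}:=V_{ji}/\delta_j$ is still a splitting matrix. Now
\[
V_{ji}\alpha_i\eta_i=(\alpha_i\delta_j)(V'_{ji}\eta_i).
\]
The first factor tends to $0$ on $\mathbb N^2$, and the rearrangement of the second lies in $\Sigma(J)$. So $I$ is invariant under splittings, and it is an interpolation ideal by Theorem \ref{T:main}.

Choose $\lambda\in\co\setminus\ell^r$ with $\lambda\le1$. Then $a_\lambda\in I$, while $b_\lambda\notin J$ by Proposition \ref{P:ex}(ii). By part (i) of that proposition, $I$ is not $K$-monotone. Thus the soft-edged ideal $I^p$ is not am-closed, and Theorem \ref{T:KW}(ii) gives the last assertion.
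\end{proof}

For $0<p<1$ we therefore have the chain
\[
I^p\text{ am-closed}\ \Longrightarrow\ I^p\text{ invariant under }\mathscr C\ \Longrightarrow\ I\text{ interpolates }(\cL_p,B(H)),
\]
and neither implication can be reversed. For $p=1$, in contrast, the first and the last conditions coincide.

\end{document}
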